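\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{claim}{\indent Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fri}{{\mathfrak i}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fv}{{\mathfrak v}}
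\newcommand{\osp}{{\mathfrak{osp}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\ev}{{\bar0}}
\newcommand{\od}{{\bar1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}

\title[Primitive ideals of Lie superalgebras]
{Primitive ideals of Lie superalgebras: Mackey reduction and the even part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a finite dimensional complex Lie superalgebra. If $\fg$ has no subalgebra isomorphic to $\osp_{1|2}$, it is shown that the graded prime ideals of $U(\fg)$ are in canonical bijection with the prime ideals of $U(\fg_\ev)$, and that the bijection preserves hearts and primitivity. This extends the classification of primitive ideals by Duflo, Moeglin and Rentschler to all such Lie superalgebras with algebraic even part. For arbitrary $\fg$, a Mackey reduction of the prime spectrum along any ideal is obtained. In the algebraic case it reduces the classification of primitive ideals to central extensions of semisimple Lie superalgebras.
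\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sect:intro}

This paper is concerned with the primitive ideals of enveloping algebras of finite dimensional Lie superalgebras which need be neither solvable nor classical.

For Lie algebras the subject grew out of Kirillov's orbit method and was developed by Dixmier and his school \cite{Di}. Duflo \cite{Du} constructed all primitive ideals for an arbitrary algebraic Lie algebra from linear forms of unipotent type and primitive ideals for reductive Lie algebras, and Moeglin and Rentschler \cite{MR} proved that these data are unique up to conjugacy. The extension of the orbit method to Lie superalgebras is among the problems raised by Kac at the end of \cite{K}.

Let $\fg=\fg_\ev\oplus\fg_\od$ be a finite dimensional Lie superalgebra over $\C$. Write $\Spec U(\fg)$ and $\Prim U(\fg)$ for the sets of graded prime and graded primitive ideals of its enveloping algebra. The results on these sets which are known to us are of the following kinds.
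\begin{enumerate}
\item[(i)] For nilpotent and completely solvable $\fg$, the primitive ideals are described in terms of $\fg_\ev$ in work of Bell and Musson \cite{BM}, Letzter \cite{L2} and Herscovich \cite{H}.
\item[(ii)] For classical simple $\fg$, they are annihilators of simple highest weight modules by a theorem of Musson \cite{M}. Their inclusions were studied by Coulembier \cite{Co}.
\item[(iii)] For classical $\fg$ of type I, Letzter \cite{L3} found a bijection between $\Prim U(\fg)$ and $\Prim U(\fg_\ev)$. Chen and Mazorchuk \cite{CMa} obtained its analogue for simple modules.
\end{enumerate}

We prove that there is a canonical bijection
\[
\Spec U(\fg)\cong\Spec U(\fg_\ev)
\]
whenever $\fg$ contains no copy of $\osp_{1|2}$. It preserves hearts, primitivity and finiteness of codimension. No condition is imposed on $\fg_\ev$, and no $\Z$-gradation is required. The hypothesis holds, for instance, if the quotient of $\fg$ by its radical is a Lie algebra, and also for many semisimple Lie superalgebras. The result is a case of a theorem valid for every $\fg$; see Theorems \ref{main-2} and \ref{main-3}.

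The bijection is in general not given by intersecting with $U(\fg_\ev)$. It involves a twist by a spinor module whose size varies with the ideal, as Example \ref{ex:spin} illustrates.

The paper contains three further results.

(1). For any $\fg$ and any ideal $\fa$ of $\fg$, Theorem \ref{main-1} identifies the prime ideals of $U(\fg)$ lying over a given prime ideal of $U(\fa)$ with the invariant prime ideals of a twisted enveloping algebra of a smaller Lie superalgebra.

(2). For $\fg$ with algebraic adjoint action, Theorem \ref{main-4} expresses this in terms of orbits and induced modules when $\fa$ is abelian. As a consequence the classification of primitive ideals is reduced to central extensions of complex semisimple Lie superalgebras (Corollary \ref{cor:ss}).

(3). Theorem \ref{thm:orbit} gives the resulting parametrisation of $\Prim U(\fg)$ by coadjoint orbits when $\fg$ contains no $\osp_{1|2}$ and $\fg_\ev$ is algebraic.

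For Lie superalgebras which do contain $\osp_{1|2}$ we obtain a reduction, not a complete classification. Section \ref{sect:comments} says what remains.

We close the introduction with a word on the proofs. The reduction along an ideal is modelled on the work of Duflo \cite{Du}, and on that of Chin \cite{Ch} and Passman \cite{P} on prime ideals in crossed products with enveloping algebras of Lie algebras. The leading term argument in Section \ref{sect:structure} is Blattner's \cite{B}. The difficulty peculiar to superalgebras is that odd derivations need not preserve minimal prime ideals, so that $\fg$ does not act on the relevant quotient ring $Q$ of $U(\fa)$ and there is no crossed product to work in. We use the bimodule $U(\fg)\otimes_{U(\fa)}Q$ in its place and determine its whole lattice of sub-bimodules. The odd directions then affect the correspondence of ideals only by nilpotent terms.

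\section{Prime ideals of enveloping superalgebras}\label{sect:prelim}

Here we fix conventions and collect the ring theory to be used. The ground field $\Bbbk$ has characteristic $0$, and Lie superalgebras are finite dimensional. Modules, submodules and ideals are $\Z_2$-graded unless the contrary is stated, and the words prime, primitive and simple are meant in the graded sense. We write $|x|$ for the parity of a homogeneous element, $\sigma$ for the parity automorphism, and $[\ ,\ ]$ for the supercommutator.

Let $R$ be a noetherian superalgebra over $\Bbbk$. The following facts are standard.

\begin{enumerate}
\item[(P1)] The prime ideals of $R$ are the ideals $J=I\cap\sigma(I)$ with $I$ an ungraded prime ideal, and $J$ is primitive if and only if $I$ is \cite{CM}. Thus $R/J$ has a semisimple artinian ring of fractions $Q(R/J)$, which is a simple superalgebra, and each nonzero ideal of $R/J$ contains a regular element. The even part $Z(J)$ of the centre of $Q(R/J)$ is a field, called the {\em heart} of $J$. It is also the supercentre, since an odd supercentral element has square zero. The even bimodule maps from nonzero ideals of $R/J$ to $R/J$ are multiplications by elements of $Z(J)$, and every element of $Z(J)$ arises in this way.

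\item[(P2)] A proper ideal $I$ contains a product of primes minimal over it. These primes are preserved by every even derivation which preserves $I$ \cite[3.3.2]{Di}.

\item[(P3)] Let $t$ be an even central indeterminate. The primes of $R[t]$ which meet $R$ in $J$ are $J[t]$ and one further prime for each monic irreducible $\varphi\in Z(J)[t]$, namely the inverse image of the ideal $(\varphi)$ of $Q(R/J)[t]$.
\end{enumerate}

For the next two facts, let $R$ be a quotient of the enveloping algebra of a Lie superalgebra.

\begin{enumerate}
\item[(P4)] If $P$ is prime and $P'\supsetneq P$, then $\GK R/P'<\GK R/P$. If an $R$-bimodule is finitely generated on each side, the quotients of $R$ by its left and right annihilators have the same Gelfand-Kirillov dimension \cite[3.15, 5.3]{KL}.

\item[(P5)] Let $\Bbbk=\C$. Every prime of $R$ is an intersection of primitive ideals. A prime $J$ is primitive if and only if $Z(J)=\C$, and if and only if it is not the intersection of the primes strictly containing it. This is the Dixmier-Moeglin equivalence, extended to Lie superalgebras in \cite{L1}. The graded form follows from the ungraded one by (P1).
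\end{enumerate}

Let $\fe$ be a Lie superalgebra over a field $K$ with a distinguished nonzero even central element $z$. We call $U_1(\fe)=U(\fe)/(z-1)$ a {\em twisted enveloping algebra} of $\fe/Kz$.

Now let $\fa$ be an ideal of a Lie superalgebra $\fg$. Fix a basis $v_1,\dots,v_s$ of $\fg_\od$, and for $S\subset\{1,\dots,s\}$ let $v^S$ be the ordered product of the $v_i$ with $i\in S$. Then
\begin{equation}\label{PBW}
U(\fg)=\sum_S v^S\,U(\fg_\ev).
\end{equation}
An ideal of an algebra on which $\fg_\ev$ acts by derivations will be called {\em stable} if it is preserved by $\fg_\ev$.

\begin{lemma}\label{lem:over}
\begin{enumerate}
\item If $P$ is a stable ideal of $U(\fa)$, then $P^{s+1}U(\fg)\subset U(\fg)P$.
\item For $J\in\Spec U(\fg)$ there is a unique $P\in\Spec U(\fa)$ with $P^{s+1}\subset J\cap U(\fa)\subset P$. It is stable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $P^{j+1}v_i\subset v_iP^{j+1}+P^j$ and $PU(\fg_\ev)=U(\fg_\ev)P$. Now use \eqref{PBW}.

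(2) By (P2) there are stable primes $P_1,\dots,P_r$ containing $J\cap U(\fa)$ whose product lies in $J$. The two-sided ideals $\hat P_i=U(\fg)P_i^{s+1}U(\fg)$ satisfy $\hat P_1\cdots\hat P_r\subset U(\fg)P_1\cdots P_r\subset J$ by (1). Hence some $\hat P_i$ lies in $J$, and we take $P=P_i$. Uniqueness is clear.
\end{proof}

In the situation of (2) we say that $J$ {\em lies over} $P$. Denoting the set of such $J$ by $\Spec_PU(\fg)$, we have
\begin{equation}\label{strata}
\Spec U(\fg)=\bigsqcup_{P}\Spec_PU(\fg),
\end{equation}
where $P$ runs through the stable primes of $U(\fa)$.

\section{Mackey reduction}\label{sect:Mackey}

\subsection{The little algebra}\label{sect:little}

Let $\fa$ be an ideal of $\fg$, and let $P$ be any prime of $U(\fa)$. Put
\[
Q=Q(U(\fa)/P),\qquad K=Z(P),\qquad N=U(\fg)\otimes_{U(\fa)}Q.
\]
Thus $N$ is a $U(\fg)$-$Q$-bimodule. By a homomorphism of parity $p$ between bimodules we mean a map $\phi$ of parity $p$ with
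\[
\phi(umq)=(-1)^{p|q|}u\phi(m)q.
\]

\begin{definition}\rm
A homogeneous vector $m$ of a $U(\fa)$-$Q$-bimodule is {\em central} if $am=(-1)^{|a||m|}ma$ for all homogeneous $a\in U(\fa)$. Sums of such vectors are also called central. The space $E$ of central vectors in $N$ is the {\em little algebra} of $P$.
\end{definition}

Homomorphisms take central vectors to central vectors. For homogeneous $e\in E$, the formula
\begin{equation}\label{action}
(u\otimes q)\cdot e=(-1)^{|q||e|}ueq
\end{equation}
defines the unique bimodule endomorphism of $N$ taking $1\otimes1$ to $e$. In this way $E$ becomes an associative superalgebra over $K$, and $N$ a right $E$-module.

Filter $N$ by letting $N_i$ be the span of the $x_1\cdots x_j\otimes q$ with $j\le i$ and $x_1,\dots,x_j\in\fg$. Set $\fe=E\cap N_1$. A homogeneous element $\sum_ix_i\otimes k_i-1\otimes q$ with $x_i\in\fg$ and $k_i\in K$ lies in $\fe$ precisely when
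\begin{equation}\label{inner}
\sum_ik_i[x_i,a]=[q,a]\quad\text{in $Q$,\ \ for all }a\in U(\fa).
\end{equation}

Suppose that $P$ is stable. Then $\ad x$ extends to $Q$ for $x\in\fg_\ev$, and we put
\[
\delta_x(u\otimes q)=[x,u]\otimes q+u\otimes[x,q].
\]
The operator $\delta_x$ preserves $E$ and $\fe$, and $\delta_x(n\cdot e)=\delta_x(n)\cdot e+n\cdot\delta_x(e)$. So $\fg_\ev$ acts on $E$ by derivations, which in general are not $K$-linear. For ideals $\fj\subset E$ and $J\subset U(\fg)$ define
\[
\ind\fj=\Ann_{U(\fg)}(N/N\cdot\fj),\qquad \res J=E\cap JN.
\]
Our first main result is as follows.

\begin{theorem}\label{main-1}
Let $\fa$ be an ideal of a Lie superalgebra $\fg$, and let $P\in\Spec U(\fa)$.
\begin{enumerate}
\item The space $\fe$ is a Lie superalgebra over $K$. It is a central extension, by $K\cdot1$, of a subalgebra $\fs$ of $(\fg/\fa)\otimes K$, and $E\cong U_1(\fe)$.
\item If $P$ is stable, then $\fj\mapsto\ind\fj$ is an isomorphism of ordered sets from the stable primes of $E$ onto $\Spec_PU(\fg)$.
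\item In the situation of $(2)$, there is an isomorphism $Z(\ind\fj)\cong Z(\fj)^{\fg_\ev}$.
\end{enumerate}
\end{theorem}
Part (1) is proved in Section \ref{sect:structure}, and the other parts in Sections \ref{sect:proof-1} and \ref{sect:hearts}.

\subsection{Reduction to the even part}

For a Lie superalgebra $\fg$, define the subalgebra
\[
\fg'=\fg_\ev\oplus[[\fg_\od,\fg_\od],\fg_\od].
\]
The chain $\fg\supset\fg'\supset\fg''\supset\cdots$ becomes stationary, and we denote its last term by $\fg^\natural$. All its terms have even part $\fg_\ev$.

\begin{theorem}\label{main-2}
For every Lie superalgebra $\fg$ there is a canonical bijection
\[
\Spec U(\fg)\cong\Spec U(\fg^\natural).
\]
It commutes with the automorphisms of $\fg$. Corresponding primes have isomorphic hearts, and one has finite codimension if and only if the other does. If $\Bbbk=\C$, it restricts to a bijection $\Prim U(\fg)\cong\Prim U(\fg^\natural)$.
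\end{theorem}
The bijection is constructed in Section \ref{sect:proof-2}.

\begin{theorem}\label{main-3}
Let $\Bbbk=\C$. Then $\fg^\natural=\fg_\ev$ if and only if $\fg$ has no subalgebra isomorphic to $\osp_{1|2}$. In this case Theorem \ref{main-2} gives canonical bijections
\[
\Spec U(\fg)\cong\Spec U(\fg_\ev),\qquad \Prim U(\fg)\cong\Prim U(\fg_\ev).
\]
\end{theorem}
The first assertion is proved in Section \ref{sect:osp}.

\subsection{Induced ideals}

Let $\Bbbk=\C$. Call $\fg$ {\em ad-algebraic} if $\ad\fg_\ev$ is the Lie algebra of a connected algebraic group $G$ of automorphisms of $\fg$. Let $\fa$ be an abelian ideal, and extend $f\in\fa_\ev^*$ by zero on $\fa_\od$. Put
\[
\fg(f)=\{x\in\fg\mid f([x,\fa])=0\},\qquad E_f=U(\fg(f))/(a-f(a)\mid a\in\fa).
\]
For an ideal $\fq$ of $E_f$, let $I(f,\fq)$ be the annihilator of $U(\fg)\otimes_{U(\fg(f))}(E_f/\fq)$.

\begin{theorem}\label{main-4}
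Let $\fg$ be ad-algebraic and $\fa$ an abelian ideal. The map $(f,\fq)\mapsto I(f,\fq)$ induces a bijection from the set of $G$-orbits of pairs with $f\in\fa_\ev^*$ and $\fq\in\Prim E_f$ onto $\Prim U(\fg)$.
\end{theorem}
This is proved in Section \ref{sect:proof-4}.

\section{Lie superalgebras without $\osp_{1|2}$}\label{sect:osp}

In this section $\Bbbk=\C$. By a subquotient we mean a quotient of a subalgebra.

\begin{lemma}\label{lem:lift}
If $\osp_{1|2}$ is a subquotient of $\fg$, then it is isomorphic to a subalgebra of $\fg$.
\end{lemma}
\begin{proof}
Take a subalgebra $\fm$ of least dimension having an ideal $\fc$ with $\fm/\fc\cong\osp_{1|2}$. If $\fc_\ev$ is not solvable, it contains a copy of $\fsl_2$; let $h$ be its standard Cartan element. On $\fm$ the operator $\ad h$ is diagonalisable and nonzero, while on $\fm/\fc$ it vanishes. Its kernel is then a proper subalgebra mapping onto $\fm/\fc$, which is impossible. So $\fc_\ev$ is solvable, and therefore so is $\fc$ \cite[Proposition 1.3.3]{K}.

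The second cohomology of $\osp_{1|2}$ with coefficients in a finite dimensional module is zero. Indeed it vanishes for trivial coefficients \cite{F}, and the Casimir element is invertible on the nontrivial simple modules. Hence $\fm/[\fc,\fc]\to\fm/\fc$ splits. By minimality $\fc=[\fc,\fc]$, and so $\fc=0$.
\end{proof}

\begin{lemma}\label{lem:simple}
Every simple Lie superalgebra with nonzero odd part has $\osp_{1|2}$ as a subquotient.
\end{lemma}
\begin{proof}
We go through Kac's list \cite{K}, in his notation. The claim is clear for the orthosymplectic series, and hence for $\fsl_{2|1}\cong\osp_{2|2}$. Each $A(m,n)$ contains $\fsl_{2|1}$. So do $D(2,1;\alpha)$, $F(4)$ and $G(3)$: take the odd simple root and an adjacent simple root of the distinguished Dynkin diagram.

Let $V$ be the natural module of $\fsl_{2|1}$, and $\Pi$ the parity change. The module $V\oplus\Pi V^*$ has an invariant odd form, and $V\oplus\Pi V$ has an invariant odd involution. As $\fsl_{2|1}$ is simple, this embeds it in $P(n)$ and $Q(n)$ for $n\ge2$.

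For the Cartan series we have $W(n)\supset W(2)\cong\fsl_{2|1}$, $S(n)\supset S(3)\cong P(2)$ and $H(n)\supset H(4)\cong A(1,1)$. Finally $\tilde S(n)=(1-\xi_1\cdots\xi_n)S(n)$ inside $W(n)$, with $n\ge4$ even. Its elements which kill $\xi_n$ form a subalgebra, and setting $\xi_n=0$ maps this subalgebra onto a Lie superalgebra containing $S(n-1)$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{main-3}]
The odd part $V$ of a subalgebra isomorphic to $\osp_{1|2}$ satisfies $[[V,V],V]=V$, and so lies in $\fg^\natural$. Conversely assume that $V=\fg^\natural_\od$ is nonzero. Since $[[V,V],V]=V$, the Lie superalgebra $[V,V]\oplus V$ is perfect. Its quotient by a maximal ideal is simple and is generated by odd elements. Lemmas \ref{lem:simple} and \ref{lem:lift} now apply.
\end{proof}

\section{Structure of induced bimodules}\label{sect:structure}

We keep the notation of Section \ref{sect:little}. The prime $P$ is not assumed to be stable in this section.

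\subsection{A basis of $N$}

The $U(\fa)$-$Q$-bimodule $Q$ is simple. Indeed, let $I$ be a sub-bimodule and $c\in U(\fa)/P$ a regular element. The right ideal $cI\subset I$ has the same length as $I$, so $c^{-1}I=I$, and $I$ is an ideal of $Q$. The central vectors of $Q$ form the field $K$.

By the PBW theorem, $N_i/N_{i-1}=S^i(\fg/\fa)\otimes Q$, where $S^i$ is the supersymmetric power. As a $U(\fa)$-$Q$-bimodule this is a direct sum of copies of $Q$, possibly shifted in parity. Its central vectors form $S^i_K(\fv)$, where $\fv=(\fg/\fa)\otimes K$. In particular, taking the symbol gives a $K$-linear map $\fe\to\fv$ with kernel $K$. Let $\fs$ be its image.

For homogeneous $e=\sum_ix_i\otimes k_i+1\otimes q$ and $e'=\sum_jx'_j\otimes k'_j+1\otimes q'$ in $\fe$, formula \eqref{action} gives
\[
e\cdot e'\equiv\sum_{i,j}x_ix'_j\otimes k_ik'_j+\sum_ix_i\otimes k_iq'+(-1)^{|e||e'|}\sum_jx'_j\otimes k'_jq \pmod{N_0}.
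\]
Therefore
\begin{equation}\label{bracket}
[e,e']\equiv\sum_{i,j}[x_i,x'_j]\otimes k_ik'_j\pmod{N_0}.
\end{equation}
So $\fe$ is a Lie superalgebra over $K$, and $\fe\to\fv$ is a homomorphism.

Let $E^\circ$ be the subalgebra of $E$ generated by $\fe$. Choose homogeneous $e_1,\dots,e_n\in\fe$ whose symbols form a $K$-basis of $\fs$, and homogeneous $y_1,\dots,y_m\in\fg$ whose images form a $K$-basis of $\fv/\fs$. We write $e^\beta$ and $y^\alpha$ for ordered monomials in which the odd factors have exponent at most $1$. The symbols of the elements $y^\alpha e^\beta\in N$ form a $K$-basis of $S_K(\fv)$. Hence these elements form a basis of the right $Q$-module $N$. It follows that
\begin{equation}\label{free}
E^\circ\cong U_1(\fe),\qquad N\cong\bigoplus_\alpha(y^\alpha\otimes Q)\otimes_KE^\circ
\end{equation}
as an algebra and as a right $E^\circ$-module respectively. In particular $N$ is free over $E^\circ$.

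\subsection{Central vectors}

For a left $E^\circ$-module $X$, consider the $U(\fg)$-$Q$-bimodule
\[
F(X)=N\otimes_{E^\circ}X,\qquad (n\otimes x)q=(-1)^{|x||q|}nq\otimes x.
\]
The functor $F$ is exact. We identify $X$ with $1\otimes X\subset F(X)$. By \eqref{free}, each $w\in F(X)$ is uniquely of the form
\[
w=\sum_\alpha y^\alpha w_\alpha,\qquad w_\alpha\in Q\otimes_KX.
\]
Let $F_d$ be the set of those $w$ which involve only monomials of degree at most $d$. Since $\fa$ is an ideal, moving an element of $U(\fa)$ to the right through $y^\alpha$ produces only submonomials of $y^\alpha$. So the $F_d$ are $U(\fa)$-$Q$-bimodules, and each $F_d/F_{d-1}$ is a direct sum of copies of $Q$.

\begin{lemma}\label{lem:central}
The space of central vectors of $F(X)$ is $X$. Every nonzero $U(\fa)$-$Q$-sub-bimodule of $F(X)$ has nonzero intersection with $X$.
\end{lemma}
\begin{proof}
The elements of $X$ are central. Put $N'=(1\otimes Q)\oplus\bigoplus_i(y_i\otimes Q)$. The symbol of a central vector of $N'$ lies both in $\fs$ and in the span of the $y_i$, so it is zero. Thus the central vectors of $N'$ form $K$. As $F_1=N'\otimes_KX$, the central vectors of $F_1$ form $X$.

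Suppose that $w\in F_d\setminus F_{d-1}$ is homogeneous and central, with $d\ge2$. Let $\varepsilon_i$ be the $i$-th unit multi-index. For homogeneous $a\in U(\fa)$ we have, up to monomials of degree at most $\deg y^\alpha-2$,
\[
ay^\alpha\equiv(-1)^{|a||y^\alpha|}\Big(y^\alpha a-\sum_ic_{\alpha,i}\,y^{\alpha-\varepsilon_i}[y_i,a]\Big).
\]
Here $c_{\alpha,i}=\pm\alpha_i$, the sign being that of moving $y_i$ to the right end of $y^\alpha$. Compare coefficients in $aw=(-1)^{|a||w|}wa$. The monomials $y^\alpha$ of degree $d$ show that the corresponding $w_\alpha$ are central. A monomial $y^\beta$ of degree $d-1$ gives
\[
aw_\beta-\sum_i(-1)^{|a||y_i|}c_{\beta+\varepsilon_i,i}\,[y_i,a]\,w_{\beta+\varepsilon_i}=(-1)^{|a||w_\beta|}w_\beta a,
\]
where $w_{\beta+\varepsilon_i}$ is read as $0$ if $y_i$ is odd and $\beta_i=1$. Together these equations say that
\[
w_\beta+\sum_ic_{\beta+\varepsilon_i,i}\,y_iw_{\beta+\varepsilon_i}\in F_1
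\]
is central. By the first paragraph all $w_{\beta+\varepsilon_i}$ vanish. Since $\beta$ was arbitrary, $w\in F_{d-1}$, a contradiction.

Let $M$ be a nonzero sub-bimodule, and take the least $d$ with $M\cap F_d\ne0$. Then $M\cap F_d$ embeds in $F_d/F_{d-1}$, so it contains a copy of the simple bimodule $Q$. The image of $1\in Q$ is a nonzero central vector.
\end{proof}

Taking $X=E^\circ$ we obtain $E=E^\circ$. This proves Theorem \ref{main-1}(1).

\subsection{Structure theorem for $F(X)$}

The action of $E$ on $X$ can be read off from the bimodule $F(X)$: if $e=\sum_iu_i\otimes q_i$, then
\begin{equation}\label{recover}
ex=\sum_i(-1)^{|q_i||x|}u_ixq_i .
\end{equation}

\begin{theorem}\label{thm:lattice}
Let $X$ and $Y$ be left $E$-modules.
\begin{enumerate}
\item The map $X'\mapsto F(X')$ is an isomorphism from the lattice of submodules of $X$ onto the lattice of $U(\fg)$-$Q$-sub-bimodules of $F(X)$. Its inverse is $M\mapsto M\cap X$.
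\item A bimodule homomorphism $F(X)\to F(Y)$ restricts to an $E$-module map $X\to Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (2) follows from Lemma \ref{lem:central} and \eqref{recover}. For (1), we have $F(X')\cap X=X'$ by \eqref{free}. Given a sub-bimodule $M$, the space $X'=M\cap X$ is a submodule by \eqref{recover}, and $F(X')\subset M$. The sub-bimodule $M/F(X')$ of $F(X/X')$ meets $X/X'$ in zero, so it vanishes by Lemma \ref{lem:central}.
\end{proof}

In particular, for an ideal $J$ of $U(\fg)$ the set $\res J$ is a two-sided ideal of $E$, and $JN=N\cdot\res J$. Consequently
\begin{equation}\label{adjoint}
J\subset\ind\fj\iff\res J\subset\fj,\qquad\qquad(\ind\fj_1)(\ind\fj_2)\subset\ind(\fj_1\fj_2).
\end{equation}

\section{Proofs of main theorems on prime ideals}

\subsection{Proof of Theorem \ref{main-1}(2)}\label{sect:proof-1}

Assume from now on that $P$ is stable. Then $\res J$ is stable for every ideal $J$. The proof rests on three claims.

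\begin{claim}\label{claim1}
Let $\fj$ be a prime of $E$, and $J=\ind\fj$. Every nonzero sub-bimodule of $F(E/\fj)$ has annihilator $J$ in $U(\fg)$, and $J\in\Spec_PU(\fg)$.
\end{claim}

Such a sub-bimodule is $F(X)$ for a nonzero left ideal $X$ of $E/\fj$. Its annihilator also kills $F(X)\cdot E=F(XE)$. The ideal $XE$ contains a regular element, and right multiplication by it embeds $E/\fj$ in $XE$ as an ungraded left module. As $N$ is free over $E$, the left $U(\fg)$-module $F(E/\fj)$ embeds in $F(XE)$. This proves the first statement. Applying it to $IF(E/\fj)$ for ideals $I\not\subset J$, we see that $J$ is prime.

Since $1\otimes Q$ embeds in $F(E/\fj)$, we have $J\cap U(\fa)\subset P$. Lemma \ref{lem:over}(1) gives $P^{s+1}N=0$. So $J$ lies over $P$.

\begin{claim}\label{claim2}
If $\fj$ is a stable ideal of $E$, then $\fj^{\,2^s}\subset\res(\ind\fj)\subset\fj$.
\end{claim}

The second inclusion follows from \eqref{adjoint}. Put $J=\ind\fj$ and
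\[
L=\{u\in U(\fg)\mid u\otimes1\in N\cdot\fj\}.
\]
This is a left ideal containing $P$, with $LU(\fa)\subset L$. Every element of $N$ has the form $u\otimes c^{-1}$, so $(U(\fg)/L)\otimes_{U(\fa)}Q=F(E/\fj)$. Stability of $\fj$ gives $[\fg_\ev,L]\subset L$, hence $LU(\fg_\ev)\subset L$. By \eqref{PBW},
\[
J=\{u\mid uU(\fg)\subset L\}=\{u\mid uv^S\in L\text{ for all }S\}.
\]
List the subsets as $S_1,\dots,S_{2^s}$ in order of nondecreasing size, and set
\[
J_i=\{u\mid uv^{S_j}\in L\text{ for all }j\le i\}.
\]
For $a\in U(\fa)$ we have
\[
av^S-(-1)^{|a||S|}v^Sa\in\sum_{S'\subsetneq S}v^{S'}U(\fa).
\]
It follows that $U(\fg)=J_0\supset J_1\supset\dots\supset J_{2^s}=J$ is a chain of $U(\fg)$-$U(\fa)$-bimodules, and that $u\mapsto uv^{S_i}$ is an injective bimodule homomorphism $J_{i-1}/J_i\to U(\fg)/L$. Both sides are killed by $P$ on the right, and $Q$ is flat over $U(\fa)/P$. Hence $(J_{i-1}/J_i)\otimes_{U(\fa)}Q$ embeds in $F(E/\fj)$.

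The images of the $J_i\otimes_{U(\fa)}Q$ therefore filter $N/JN=F(E/\res J)$ in $2^s$ steps, with consecutive quotients isomorphic to subquotients of $F(E/\fj)$. By Theorem \ref{thm:lattice}, $E/\res J$ has a filtration in $2^s$ steps whose consecutive quotients are killed by $\fj$. The claim follows.

\begin{claim}\label{claim3}
If $J\in\Spec_PU(\fg)$, then $\ind(\res J)=J$.
\end{claim}

Put $T=U(\fg)/J$ and $J'=\ind(\res J)\supset J$. Thus $J'$ is the annihilator of
\[
N/JN=(T/TP)\otimes_{U(\fa)/P}Q.
\]
Let $Y$ be the torsion submodule of the right $U(\fa)/P$-module $T/TP$. Then $J'(T/TP)\subset Y$. As a left $U(\fg)$-module $Y$ is finitely generated, so one regular element of $U(\fa)/P$ kills all of $Y$ on the right. The right annihilator $P'$ of $Y$ is thus an ideal of $U(\fa)$ strictly containing $P$, and
\[
J'TP'\subset TP.
\]
Let $P_i$ be the right annihilator of the $U(\fa)$-bimodule $P^i/P'P^i$. By (P4) we have $P_i\not\subset P$. Also
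\[
J'\,TP^i\,P_i\subset J'TP'P^i\subset TP^{i+1}.
\]
Iterating, we obtain
\[
(J')^{s+1}\,T\,P_0P_1\cdots P_s\subset TP^{s+1}=0.
\]
The ideal $P_0P_1\cdots P_s$ is not contained in $P$, so its image in $T$ is nonzero. Since $T$ is prime, $J'\subset J$. This proves Claim \ref{claim3}.

\medskip

By Claim \ref{claim1}, $\ind$ maps stable primes into $\Spec_PU(\fg)$, and it clearly preserves inclusions. If $\ind\fj\subset\ind\fj'$ for stable primes $\fj$ and $\fj'$, then Claim \ref{claim2} shows that a power of $\fj$ lies in $\fj'$. Hence $\fj\subset\fj'$.

It remains to prove surjectivity. Let $J\in\Spec_P U(\fg)$. By Claim \ref{claim3} the ideal $\res J$ is proper. By (P2) there are stable primes $\fj_1,\dots,\fj_r$ containing $\res J$ whose product lies in $\res J$. By \eqref{adjoint} and Claim \ref{claim3}, the ideals $\ind\fj_i$ contain $J$ and their product lies in $J$. So one of them equals $J$. \qed

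\subsection{Computation of hearts}\label{sect:hearts}

We prove Theorem \ref{main-1}(3). Let $\fj$ be a stable prime, and put $J=\ind\fj$, $T=U(\fg)/J$ and $M=F(E/\fj)$.

Given $c\in Z(J)$, choose a nonzero ideal $I$ of $T$ with $cI\subset T$. Then $IM=F(\fri)$ for a nonzero stable ideal $\fri$ of $E/\fj$. Define
\[
\tilde c: IM\to M,\qquad \sum_iu_im_i\mapsto\sum_i(cu_i)m_i.
\]
This is well defined. Indeed, if $\sum u_im_i=0$ then $I$ kills $\sum(cu_i)m_i$, and the vectors killed by $I$ form a sub-bimodule, which is zero by Claim \ref{claim1}.

The map $\tilde c$ commutes with the actions of $U(\fg)$, $Q$ and $E$ and with all $\delta_x$. By Theorem \ref{thm:lattice}(2) it restricts to a $\fg_\ev$-equivariant $E$-bimodule map $\fri\to E/\fj$. This is multiplication by an element $\theta(c)\in Z(\fj)^{\fg_\ev}$, which does not change when $I$ is made smaller. We obtain a homomorphism of fields
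\[
\theta: Z(J)\to Z(\fj)^{\fg_\ev}.
\]

To see that $\theta$ is onto, apply Theorem \ref{main-1}(2) to $\fg\oplus\Bbbk t$, where $t$ is even and central, with the same $\fa$ and $P$. This replaces $U(\fg)$, $N$ and $E$ by $U(\fg)[t]$, $N[t]$ and $E[t]$, and $\ind(\fj[t])=J[t]$. If $\fk$ is a stable prime of $E[t]$ with $\fk\cap E=\fj$, then $F(E[t]/\fk)$ contains $M$ and is killed by $J$. So $\ind\fk$ meets $U(\fg)$ in $J$.

Let $\zeta\in Z(\fj)^{\fg_\ev}$, and let $\fk_\zeta$ be the stable prime attached to $t-\zeta$ by (P3). Then $\ind\fk_\zeta\ne J[t]$, so $\ind\fk_\zeta$ is attached to a monic irreducible $\varphi\in Z(J)[t]$. Choose one ideal $I$ as above for all the coefficients of $\varphi$. By the definition of $\theta$,
\[
(I\varphi)\,M[t]=M[t]\cdot(\fri\,\theta(\varphi)).
\]
Thus, for $\fk$ as in the previous paragraph,
\[
\ind\fk=\ind\fk_\zeta\iff I\varphi\subset(\ind\fk)/J[t]\iff\fri\,\theta(\varphi)\subset\fk/\fj[t].
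\]
The monic irreducible factors of $\theta(\varphi)$ over $Z(\fj)$ have invariant coefficients, because these coefficients are algebraic over $Z(\fj)^{\fg_\ev}$. Each factor therefore defines a stable prime $\fk$ satisfying the last condition. As $\ind$ is injective, the only irreducible factor is $t-\zeta$. Since $\varphi$ is separable, $\theta(\varphi)=t-\zeta$, and $\zeta$ lies in the image of $\theta$. \qed

\subsection{Proof of Theorem \ref{main-2}}\label{sect:proof-2}

It suffices to construct a bijection $\Spec U(\fg)\cong\Spec U(\fg')$ with the stated properties. Consider
\[
\fa=[\fg_\od,\fg_\od]\oplus[[\fg_\od,\fg_\od],\fg_\od].
\]
This is an ideal of both $\fg$ and $\fg'$. The two algebras have the same even part, so their decompositions \eqref{strata} are indexed by the same stable primes $P$ of $U(\fa)$.

Fix such a $P$. Let $E=U_1(\fe)$ and $E'$ be its little algebras for $\fg$ and $\fg'$ respectively. Since $\fg'/\fa$ is the even part of $\fg/\fa$, we see from \eqref{inner} that
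\[
E'=U_1(\fe_\ev)\subset E.
\]

The odd elements of $\fg/\fa$ supercommute. By \eqref{bracket}, the bracket on $\fe_\od$ is therefore a symmetric bilinear form with values in $K$. This form is invariant under $\fe_\ev$ and compatible with all $\delta_x$. Its radical $W_0$ is a stable odd abelian ideal of $\fe$. So $EW_0$ is a stable nilpotent ideal of $E$, and it lies in every prime.

Let $W=\fe_\od/W_0$, and let $C\subset E/EW_0$ be the Clifford algebra generated by $W$. The form on $W$ is nondegenerate, so $C$ is a simple superalgebra with supercentre $K$. The span of the elements $ww'-w'w$ with $w,w'\in W$ is a Lie subalgebra of $C$, which the adjoint action on $W$ identifies with $\mathfrak{so}(W)$. For $x\in\fe_\ev$, let $\gamma(x)$ be the unique element of this span such that
\[
[\gamma(x),w]=[x,w]\quad\text{for all }w\in W.
\]
Then $\gamma$ is a homomorphism of Lie algebras which vanishes on $K$. The element $x-\gamma(x)$ commutes with $C$, and
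\[
[x-\gamma(x),\,x'-\gamma(x')]=[x,x']-\gamma([x,x']).
\]
We obtain a homomorphism of superalgebras
\begin{equation}\label{Clifford}
C\otimes_KE'\longrightarrow E/EW_0,\qquad w\otimes1\mapsto w,\quad1\otimes x\mapsto x-\gamma(x).
\end{equation}
It is bijective, as one sees from the PBW theorem on filtering by the degree in $\fe_\ev$. It commutes with all $\delta_x$, by the uniqueness in the definition of $\gamma$.

As $C$ is central simple, the ideals of $C\otimes_KE'$ are the $C\otimes_K\fp$ with $\fp$ an ideal of $E'$. Thus \eqref{Clifford} gives a bijection $\fj\leftrightarrow\fp$ between the stable primes of $E$ and those of $E'$, with
\[
E/\fj\cong C\otimes_K(E'/\fp),\qquad Z(\fj)\cong Z(\fp),
\]
both isomorphisms being $\fg_\ev$-equivariant. Applying Theorem \ref{main-1} to $\fg$ and to $\fg'$, we get an isomorphism of ordered sets
\[
\Spec_PU(\fg)\cong\Spec_PU(\fg'),\qquad\ind\fj\leftrightarrow\ind\fp,
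\]
which preserves hearts. The union over all $P$ is the required bijection. No choices enter its definition, so it commutes with automorphisms. For $\Bbbk=\C$ it preserves primitivity by (P5).

Lastly, $\ind\fj$ has finite codimension if and only if $F(E/\fj)$ is finite dimensional over $\Bbbk$. By \eqref{free} this happens exactly when $Q$ and $E/\fj$ are finite dimensional and $\fs_\ev=\fv_\ev$. These conditions are the same for $\fj$ and for $\fp$. \qed

\subsection{Proof of Theorem \ref{main-4}}\label{sect:proof-4}

For $f\in\fa_\ev^*$, let $P_f$ be the kernel of the character $f$ of $U(\fa)$. The results of Section \ref{sect:structure} apply to $P_f$, with $Q=\C$ and $N_f=U(\fg)\otimes_{U(\fa)}\C_f$. By \eqref{inner} the little algebra is $E_f$, and $F$ is induction from $\fg(f)$ to $\fg$. If $\fq$ is the annihilator of a simple $E_f$-module $X$, then $F(X)$ is simple by Theorem \ref{thm:lattice}. Its annihilator is $I(f,\fq)$, because $N_f$ is free over $E_f$. Thus $I(f,\fq)$ is primitive. Since $G$ preserves every ideal of $U(\fg)$, it depends only on the orbit of $(f,\fq)$.

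Fix $f$, and let $P$ be the ideal of the closure of $\Omega=Gf$. Then $Q=K=\C(\Omega)$. The sheaf
\[
\mathcal N=U(\fg)\otimes_{U(\fa)}\mathcal O_\Omega
\]
is an increasing union of $G$-equivariant vector bundles. It has generic fibre $N$ and fibre $N_f$ at $f$, and the derivative of the $G$-action is $\delta$. Equivariant maps of bundles on $\Omega$ have constant rank. Hence the central vectors form a sheaf of algebras $\mathcal E\subset\mathcal N$ which is a union of equivariant subbundles, with generic fibre $E$ and fibre $E_f$ at $f$.

A $\delta$-stable $K$-subspace of the generic fibre of an equivariant bundle is $G$-stable, as $G$ is connected. It is therefore the generic fibre of a unique equivariant subbundle. Taking the fibre at $f$ thus gives a bijection $\fj\mapsto\fj_f$ from the stable ideals of $E$ to the ideals of $E_f$ invariant under the stabiliser $G_f$. This bijection preserves inclusions and products.

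The identity component of $G_f$ has Lie algebra $\ad\fg(f)_\ev$, so it preserves every ideal of $E_f$. Using (P2), we conclude that $\fj$ is prime if and only if $\fj_f$ is the intersection of the finite $G_f$-orbit of a prime $\fq$ of $E_f$. An ideal of $U(\fg)$ kills $N/N\cdot\fj$ if and only if it kills every fibre of the corresponding quotient of $\mathcal N$. By equivariance it suffices to test the fibre at $f$. Hence $\ind\fj=I(f,\fj_f)=I(f,\fq)$, and Theorem \ref{main-1}(2) yields a bijection
\begin{equation}\label{orbit}
(\Spec E_f)/G_f\longrightarrow\Spec_PU(\fg),\qquad\fq\mapsto I(f,\fq).
\end{equation}
As $P$ determines $\Omega$, this proves the injectivity in Theorem \ref{main-4}.

Now let $J$ be a primitive ideal, lying over $P$ say. The prime $P$ contains $\fa_\od$, and it defines an irreducible $G$-stable subvariety of $\fa_\ev^*$ with function field $K$. By Theorem \ref{main-1}(3) and (P5) we have $K^{\fg_\ev}=\C$. So this variety has a dense orbit $Gf$, by Rosenlicht's theorem. Then $J=I(f,\fq)$ for a prime $\fq$, by \eqref{orbit}.

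Write $\fq$ as an intersection of primitive ideals $\fq_i$. Since $N_f$ is free over $E_f$, we have $J=\bigcap_iI(f,\fq_i)$. By (P5), $J=I(f,\fq_i)$ for some $i$. \qed

\section{Orbit method, reduction to the semisimple case and examples}

\subsection{Parametrisation by coadjoint orbits}

Let $\Bbbk=\C$, and suppose that $\fg_\ev$ is the Lie algebra of a connected linear algebraic group $G_\ev$. Let $\mathcal D(\fg_\ev)$ be the set of pairs $(f,\fp)$ such that
\begin{itemize}
\item $f\in\fg_\ev^*$ is a form of unipotent type in the sense of \cite{Du}, with stabiliser $\fg_\ev(f)$; and
\item $\fp$ is a primitive ideal of $U(\fg_\ev(f))$ which contains $x-f(x)$ for all $x$ in the unipotent radical of $\fg_\ev(f)$.
\end{itemize}
The theorem of Duflo \cite{Du} and Moeglin and Rentschler \cite{MR} states that Duflo's construction is a bijection from $\mathcal D(\fg_\ev)/G_\ev$ onto $\Prim U(\fg_\ev)$. Combining it with Theorem \ref{main-3}, we obtain part (1) of the following result. Part (2) is the case of finite codimension in Theorem \ref{main-2}.

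\begin{theorem}\label{thm:orbit}
Let $\fg$ be a complex Lie superalgebra with no subalgebra isomorphic to $\osp_{1|2}$.
\begin{enumerate}
\item If $\fg_\ev$ is algebraic as above, then $\Prim U(\fg)\cong\mathcal D(\fg_\ev)/G_\ev$.
\item For any $\fg_\ev$, the finite dimensional simple $\fg$-modules, up to isomorphism and parity change, are in canonical bijection with those of $\fg_\ev$.
\end{enumerate}
\end{theorem}

\subsection{Reduction to semisimple Lie superalgebras}

Recall that a Lie superalgebra is semisimple if it has no nonzero abelian ideal.

\begin{corollary}\label{cor:ss}
Let $\fe$ be a complex ad-algebraic Lie superalgebra with a distinguished even central element $z$. Assume that $\fe/\C z$ has a nonzero abelian ideal $\fn/\C z$, and let $\fa$ be the centre of $\fn$.
\begin{enumerate}
\item If $\fa\ne\C z$, then $\Prim U_1(\fe)$ is the disjoint union of the sets $(\Prim E_f)/G_f$, taken over the orbits of those $f\in\fa_\ev^*$ with $f(z)=1$.
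\item If $\fa=\C z$, then $\Prim U_1(\fe)\cong\Prim U_1(\tilde\fe)$ for a central extension $\tilde\fe$ of $\fe/\fn$.
\end{enumerate}
The algebras $E_f$ and $U_1(\tilde\fe)$ are of the same kind as $U_1(\fe)$, with Lie superalgebras of smaller dimension. Starting from $\fe=\fg\oplus\C z$, the classification of $\Prim U(\fg)$ for ad-algebraic $\fg$ is thus reduced in finitely many steps to twisted enveloping algebras of complex semisimple Lie superalgebras.
\end{corollary}
\begin{proof}
Part (1) is Theorem \ref{main-4}. Here $E_f=U_1(\fe(f)/\ker f)$, and the image of the identity component of $G_f$ shows that $\fe(f)/\ker f$ is ad-algebraic.

In case (2), $A=U_1(\fn)$ is the tensor product of a Weyl algebra and a Clifford algebra. Each $x\in\fe$ acts on $A$ as the supercommutator with an element $a_x$ of degree at most $2$. Apply Theorem \ref{main-1} to the ideal $\fn$ and the prime $P=(z-1)$. Then $K=\C$, and the little algebra is $U_1(\tilde\fe)$, where $\tilde\fe$ is spanned by $1$ and the $x-a_x$. The operator $\delta_x$ acts on it as $\ad(x-a_x)$, so all its ideals are stable. The bijection follows from Theorem \ref{main-1} and (P5). Finally $G$ acts algebraically on $\tilde\fe\subset U_1(\fe)$, and its image has Lie algebra $\ad\tilde\fe_\ev$.
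\end{proof}

\subsection{Examples}

\begin{example}\rm
Suppose that $[[\fg_\od,\fg_\od],\fg_\od]=0$, as for the super Poincar\'e algebras. Then $\fg'=\fg_\ev$, and $\fa=[\fg_\od,\fg_\od]$ is even and abelian. A stable prime $P$ is the ideal of an irreducible subvariety of $\fa^*$, with generic point $f:\fa\to K$. One has $\fe_\od=\fg_\od\otimes K$ with the form $f([\ ,\ ])$. The twist in \eqref{Clifford} is the action of the stabiliser of $f$ on the spinors of this form, as in the usual description of supermultiplets.
\end{example}

\begin{example}\label{ex:spin}\rm
Let $\fg_\ev=\mathfrak{so}_3\oplus\C z$ and $\fg_\od=\C^3$, with $z$ central and $[v,w]=(v,w)z$. The prime $\mathfrak{so}_3U(\fg_\ev)$ lies over $P=0$. By \eqref{Clifford} it corresponds to the kernel $J$ of the map from $U(\fg)$ to the Clifford algebra of $\fg_\od$ over $\C(z)$.

The Casimir element of $\mathfrak{so}_3$ is a nonzero scalar modulo $J$. So $J\cap U(\fg_\ev)\ne\mathfrak{so}_3U(\fg_\ev)$, and $J$ is not contained in the augmentation ideal. On the other hand, the two augmentation ideals correspond to each other. Thus the bijection of Theorem \ref{main-2} need not preserve inclusions between primes lying over different $P$.
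\end{example}

\section{Comments on simple Lie superalgebras}\label{sect:comments}

We conclude with the cases which are not settled here. Theorem \ref{main-1} holds over every field of characteristic $0$. It applies to a twisted enveloping algebra $U_1(\fe)$ over $K$ on taking $z\in\fa$ and $z-1\in P$. Unless $\fe/Kz$ is simple or of dimension at most one, there is an ideal $\fa$ with $Kz\subsetneq\fa\subsetneq\fe$. Both $U_1(\fa)$ and the little algebras then belong to Lie superalgebras of smaller dimension. So the reduction can be continued past the semisimple algebras of Corollary \ref{cor:ss}, down to central extensions of simple ones, at the cost of extending the ground field.

For a simple Lie superalgebra with nonzero odd part, our method gives nothing: there is no ideal to reduce along, and $\fg^\natural=\fg$. The classical ones are accessible through highest weight theory \cite{M, Co}. For the Cartan series the even part is not reductive, and we do not know a classification of the primitive ideals.

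\end{document}
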